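# Mobilities of mixtures with distinguishable interactions: The leading correction to the painted particle model

Claude

*Autonomous unpublished manuscript*

## Abstract

The painted particle model gives the mobility matrix of a mixture whose species differ only by a label. It has been applied to real mixtures without control of the error. We derive the exact first-order correction caused by species-dependent interactions. For any number of species, composition, wavevector and frequency, it is fixed by three additional scalars of a single-component fluid. For the square lattice gas we obtain the corrected mobility in closed form in two regimes, one with particle swaps and one crowded and without swaps. In both we prove error bounds that are uniform in system size, number of species and composition. The correction splits the interdiffusion rates and causes collective motion to fractionate the mixture.

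## I. Introduction

The relaxation of a mixture is set by its free energy and by its mobility matrix. For $M$ species the latter has $M(M+1)/2$ independent entries, each a time integral of a many-body correlation function. Descriptions with a few parameters are therefore needed once $M$ is large.

Akaberian, Thewes, Sollich and Krüger [1] obtained one by coloring the particles of a single-component fluid. Their painted particle mobility involves two scalars, and extends to general fluids a structure found by Quastel for the exclusion process [2]. It is exact for physically identical species. For distinguishable species, Ref. [1] keeps the interaction differences in the free energy, drops them from the mobility, and tests this hypothesis by simulation.

Other closed expressions also leave out this dependence, or approximate it. The mean-field lattice mobility of Ref. [3] depends on the swap rates but not on the interactions. The thermodynamic argument of Ref. [4] multiplies the ideal mobility by a scalar. Matched asymptotics treats two species with different jump rates at low density [5]. In alloy physics, Manning's theory assumes a random mixture [6], while self-consistent mean-field theory includes interactions through a truncated hierarchy [7].

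Error control can come from the variational formula for the mobility [8,9]. A trial function gives only an upper bound. Lower bounds require flows in configuration space [10,11], and the difficulty is to make the two bounds agree to the required order as the volume grows.

Here we expand in the interaction differences, as Evans did for the phase equilibria of weakly polydisperse fluids [12]. This yields Eq. (12), which reduces the error of the painted particle mobility from first to second order. We then construct matching upper and lower bounds for the lattice gas of Ref. [1], under each of its two kinetic rules.

Section II defines the mobility and Sec. III derives the correction. Section IV gives the closed forms and uniform error bounds, and Sec. V their consequences for relaxation. Section VI concludes. The Appendix contains the estimates used in Sec. IV.

## II. Mobility of a multicomponent lattice gas

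Consider a periodic square lattice with $V=\ell^2$ sites. Site $x$ is in state $\eta_x\in\{0,\dots,M\}$, where $0$ is a vacancy. The total density is $\rho=N/V\in(0,1)$, the vacancy fraction is $v=1-\rho$, and the concentrations are $c_i$. Neighboring particles contribute $-\epsilon_{ij}$ to the energy $H$, and we set $K_{ij}=\epsilon_{ij}/T$.

Let $\eta^b$ be the configuration with the two sites of bond $b$ exchanged, and let $\nabla_b\chi=\chi(\eta^b)-\chi(\eta)$. The exchange occurs at rate

$$\omega_b=w_bp_b,\qquad p_b=\big(1+e^{\nabla_bH/T}\big)^{-1},\tag{1}$$

where $w_b=w_{pp}$ for two particles and $w_b=w$ otherwise. The generator $\mathcal G=\sum_b\omega_b\nabla_b$ is reversible for the Gibbs measure $\mu$, with Dirichlet form

$$\mathcal E(\chi)=-\langle\chi^*\mathcal G\chi\rangle=\tfrac12\sum_b\langle\omega_b|\nabla_b\chi|^2\rangle .\tag{2}$$

Let $\phi_i$ be the density mode of species $i$ at wavevector $q\ne0$. Let $\mathbb S(q,t)$ be the matrix of structure factors, $\mathbb S_0$ its equal-time value and $\hat{\mathbb S}$ its Laplace transform. The mobility is [1]

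$$\hat{\mathbb L}(q,z)=\frac{\rho}{Tq^2}\big(\mathbb S_0\hat{\mathbb S}^{-1}\mathbb S_0-z\mathbb S_0\big).\tag{3}$$

For identical species it reduces to the painted particle form

$$\hat L^{pp}_{ij}=\frac{\rho D}{T}\big[c_i\delta_{ij}+(r-1)c_ic_j\big].\tag{4}$$

Here $q^2D=1/\hat S^s-z$ and $q^2rD=S_0^2/\hat S-zS_0$, in terms of the self and coherent structure factors of the single-component fluid.

We probe matrices with a real vector $F$, which assigns a force $F_i$ to each species. We write $F_0=0$, $F(x)=F_{\eta_x}$ and $\phi_F=\sum_iF_i\phi_i$. Now minimize $\langle\psi^*(z-\mathcal G)\psi\rangle$ over all $\psi$ that have the same overlaps with the $\phi_i$ as $\phi_F$. The minimizer is $(z-\mathcal G)^{-1}\phi_{F'}$ with $F'=\hat{\mathbb S}^{-1}\mathbb S_0F$, so that

$$TVq^2\,F\cdot\hat{\mathbb L}F=\min_{\chi\perp\phi_1,\dots,\phi_M}\big[\mathcal E(\phi_F+\chi)+z\langle|\chi|^2\rangle\big].\tag{5}$$

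The response to uniform, constant forces is the Green–Kubo mobility $\mathbb L$, given by [8,9]

$$TV\,F\cdot\mathbb LF=\min_\chi\mathcal E(X_F+\chi).\tag{6}$$

Here $X_F=\sum_xx^1F(x)$ is defined through its increments, and the superscript denotes the first Cartesian component.

Suppose that a trial function $u$ in Eq. (5) or (6) satisfies $|\langle\chi^*\mathcal Gu\rangle|\le B\,\mathcal E(\chi)^{1/2}$ for all admissible $\chi$. Completing the square then gives

$$\mathcal E(u+\chi)\ge\mathcal E(u)-B^2 .\tag{7}$$

## III. Expansion around the painted particle model

### A. The first-order mobility

An overline denotes an average with weights $c_i$, and $\tilde F_i=F_i-\bar F$. Decompose the interactions uniquely as

$$K_{ij}=\bar K+h_i+h_j+J_{ij},\qquad \sum_ic_ih_i=0,\quad\sum_jc_jJ_{ij}=0 .\tag{8}$$

Thus $\bar K=\sum_{ij}c_ic_jK_{ij}$, the number $h_i$ is the excess binding of species $i$ to an average partner, and $J_{ij}$ is specific to the pair. We set $\delta=\max|K_{ij}-\bar K|$ and $\overline{FJF}=\sum_{ij}c_ic_jF_iJ_{ij}F_j$. The reference fluid has coupling $\bar K$ and density $\rho$.

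Label the $N$ particles and draw their species $s_k$ independently with probabilities $c_i$. With $\mathrm E$ denoting this average,

$$F\cdot\mathbb SF=\frac1N\sum_{kl}\mathrm E\big[F_{s_k}F_{s_l}\mathcal C_{kl}\big],\qquad \mathcal C_{kl}=\big\langle e^{-iq\cdot[x_k(t)-x_l(0)]}\big\rangle .$$

Regard the coupling of each particle pair $(m,n)$ as a separate variable, with derivative $\partial_{mn}$. The Markov chain is finite, so $\mathcal C_{kl}$ is analytic in these variables. So is its Laplace transform for $z>0$, and for $z=0$ if the dynamics is irreducible.

At the reference point the derivatives do not depend on the species. By independence and Eq. (8), the averages needed at first order are

$$\begin{aligned}
\mathrm E[F_{s_k}F_{s_l}h_{s_m}]&=\overline{h\tilde F^2}\,\delta_{km}\delta_{lm}+\bar F\,\overline{hF}\,(\delta_{km}+\delta_{lm}),\\
\mathrm E[F_{s_k}F_{s_l}J_{s_ms_n}]&=\overline{FJF}\,(\delta_{km}\delta_{ln}+\delta_{kn}\delta_{lm}).
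\end{aligned}\tag{9}$$

All particles of the reference fluid are equivalent, so to first order

$$F\cdot\mathbb SF=S^s\,\overline{\tilde F^2}+S\bar F^2+\sigma_1\overline{h\tilde F^2}+\sigma_2\overline{FJF}+2\sigma_3\bar F\,\overline{hF},\tag{10}$$

where

$$\sigma_1=\sum_{n\ne1}\partial_{1n}\mathcal C_{11},\qquad\sigma_2=\sum_{n\ne1}\partial_{1n}\mathcal C_{1n},\qquad\sigma_3=\sum_{n\ne1}\sum_l\partial_{1n}\mathcal C_{1l}.$$

We denote their equal-time values by $\sigma_j^0$, noting that $\sigma_1^0=0$.

The first variation of $F\cdot\mathbb S_0\hat{\mathbb S}^{-1}\mathbb S_0F$ is $2F'\cdot(d\mathbb S_0)F-F'\cdot(d\hat{\mathbb S})F'$. At the reference point $F'=y_s\tilde F+y_c\bar F$, with $y_s=1/\hat S^s$ and $y_c=S_0/\hat S$. Inserting Eq. (10) gives

$$\frac{T}{\rho D}F\cdot\hat{\mathbb L}F=\overline{\tilde F^2}+r\bar F^2+r_1\overline{h\tilde F^2}+r_2\overline{FJF}+2r_3\bar F\,\overline{hF}+F\cdot\mathbb RF.\tag{11}$$

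In components,

$$\boxed{\hat L_{ij}=\frac{\rho D}{T}\Big\{c_i(1+r_1h_i)\delta_{ij}+c_ic_j\big[r-1+r_2J_{ij}+(r_3-r_1)(h_i+h_j)\big]+R_{ij}\Big\}}\tag{12}$$

with

$$\begin{aligned}
q^2Dr_1&=-y_s^2\hat\sigma_1,\\
q^2Dr_2&=(2y_s-z)\sigma_2^0-y_s^2\hat\sigma_2,\\
q^2Dr_3&=(y_s+y_c-z)\sigma_3^0-y_sy_c\hat\sigma_3 .
\end{aligned}\tag{13}$$

Since $\mathrm E|F_{s_k}F_{s_l}|\le\overline{F^2}$, the Taylor remainder in Eq. (10) is $O(\delta^2)\overline{F^2}$. Matrix inversion preserves this bound for small $\delta$. Hence $|F\cdot\mathbb RF|\le C\delta^2\,\overline{F^2}$, where $C$ depends on the finite reference system and on $q$ and $z$, but not on $M$ or the composition.

Equation (12) is our central formula. The five scalars $D,r,r_1,r_2,r_3$ belong to one single-component fluid and serve for every mixture built on it. The derivation uses only relabeling symmetry and smoothness. It therefore also covers off-lattice pair potentials $U_0(x)+\epsilon_{ij}U_1(x)$, whenever the correlators are twice continuously differentiable in the couplings.

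### B. Physical meaning of the coefficients

For the Green–Kubo mobility the coefficients are equilibrium covariances. Let $u_k$ be the optimal function in Eq. (6) when only particle $k$ is pushed, and let $D_{kl}=\mathcal E(u_k,u_l)$ be the associated bilinear form. Equation (9) applies with $D_{kl}$ in place of $\mathcal C_{kl}$. It again gives Eq. (12), now with $D=D_{11}$ and $rD=\sum_lD_{1l}$.

Because $u_k$ is a minimizer, only the variation of the weights $\mu\omega_b=w_b/[\mu(\eta)^{-1}+\mu(\eta^b)^{-1}]$ contributes to $\partial_{mn}D_{kl}$. Let $a_{mn}$ be the indicator that particles $m$ and $n$ are neighbors. Then

$$\partial_{mn}\ln(\mu\omega_b)=p_b\,a_{mn}(\eta)+(1-p_b)\,a_{mn}(\eta^b)-\langle a_{mn}\rangle .$$

The substitution $\eta\to\eta^b$ makes the first two contributions equal. Therefore

$$\partial_{mn}D_{kl}=\mathrm{Cov}(a_{mn},\Omega_{kl}),\qquad\Omega_{kl}=\sum_b\omega_bp_b\nabla_bu_k\nabla_bu_l,\qquad\langle\Omega_{kl}\rangle=D_{kl}.$$

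With $a_1=\sum_na_{1n}$ the number of neighbors of particle 1,

$$Dr_1=\mathrm{Cov}(a_1,\Omega_{11}),\quad Dr_2=\sum_{n\ne1}\mathrm{Cov}(a_{1n},\Omega_{1n}),\quad Dr_3=\sum_l\mathrm{Cov}(a_1,\Omega_{1l}).\tag{14}$$

Thus $r_1$ describes how binding changes tracer diffusion, $r_2$ is a drag between specific partners, and $r_3$ couples collective motion to interdiffusion.

The matrix $\Omega$ is positive semidefinite in every configuration, so $\sum_n\langle a_{1n}|\Omega_{1n}|\rangle\le\langle a_1\Omega_{11}\rangle$. Together with $0\le a_1\le4$ and $\zeta=\langle a_1\rangle$, this gives

$$-\zeta\le r_1\le4-\zeta,\qquad\Big|r_2+\frac{\zeta(r-1)}{N-1}\Big|\le\zeta+r_1\le4 .\tag{15}$$

These bounds hold at every temperature, density and system size.

### C. Determining the coefficients

Two binary mixtures with small $\delta$ and the same $\bar K$ suffice. One with $J=0$ and unequal concentrations gives $r_1$ and $r_3$, and one with $h=0$ gives $r_2$. Equation (12) then predicts the matrix for any $M$.

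The reference coupling must be the concentration-weighted mean, since any other choice generically adds a first-order error. For the ternary example of Ref. [1] with $c=(0.1,0.3,0.6)$, the weighted mean interaction is $1.124$, whereas the unweighted mean used there is $1$.

## IV. Closed forms and uniform error bounds

The remainder in Sec. III was controlled at fixed $N$. We now remove this restriction in two regimes, working in the grand canonical ensemble with site probabilities $\nu_0=v$ and $\nu_i=\rho c_i$.

We write $\nu(f)=\sum_i\nu_if_i$, and $\mathrm E_\nu$ for the average over independent sites. Define

$$\kappa^2=\delta^2+\bar K^2\rho v .\tag{16}$$

Throughout, $\ell\ge10$ and $\kappa\le\kappa_0$. The threshold $\kappa_0>0$ and all constants $C$ depend only on an upper bound for $|\bar K|$. Strong common interactions are thus allowed when the density is high enough.

### A. An estimate from local inversions

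Choose a pivot $p$. Let the core $Y$ consist of the sites whose coordinates differ from those of $p$ by at most 3. For a set $\Lambda\supset Y$ that is symmetric about $p$, let $\eta^\Lambda$ be the configuration inverted through $p$ inside $\Lambda$ only. We use two types of observable.

(i) With swaps ($w_{pp}=w$), the pivot is a bond midpoint and $\psi=A(\eta_Y)$. We set $\|\psi\|^2=\mathrm E_\nu A^2$.

(ii) Without swaps, the pivot is a site and $x=p$ or $x=p-e_1$. The observable is $\psi=A(\eta_Y)\sum_{y\ne x}\beta(y)f(y)$, where $f(y)=f_{\eta_y}$. The factor $A$ vanishes unless $x$ is vacant, and the kernel obeys $\sum\beta^2+|\sum\beta|\le C$. We set

$$\|\psi\|^2=\mathrm E_\nu\Big\{A^2\Big[\nu(f^2)+\sum_{y\in Y\setminus x}f(y)^2\Big]\Big\}.$$

Suppose that $\psi'(\eta^\Lambda)=\psi(\eta)$ for every such $\Lambda$. Appendix B shows that the lattice translates $\psi_p,\psi'_p$ then satisfy, for every $\chi$,

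$$\sum_p\big|\langle(\psi_p-\psi'_p)\chi\rangle\big|\le C\|\psi\|\,\big[V\mathcal E(\chi)/w\big]^{1/2}.\tag{17}$$

For an observable that is odd under these inversions one takes $\psi'=-\psi$.

### B. Kinetics with swaps

Let $w_{pp}=w$. Define $\Sigma_{ij}=\nu_i\delta_{ij}-\nu_i\nu_j$ for $i,j\ge1$, and $\hat q^2=\sum_\alpha2(1-\cos q_\alpha)$.

For a bond $b=\{x,x'\}$ we have $\nabla_b\phi_F=(e^{-iq\cdot x'}-e^{-iq\cdot x})[F(x)-F(x')]$. Hence

$$\mathcal G\phi_F=-\frac w2\hat q^2\phi_F+\sum_b(e^{-iq\cdot x'}-e^{-iq\cdot x})\psi_b,\qquad\psi_b=\Big(\omega_b-\frac w2\Big)[F(x)-F(x')].$$

The first term is orthogonal to every admissible $\chi$ in Eq. (5). Each $\psi_b$ is of type (i) and is odd under inversion through the midpoint of $b$.

The energy change $\nabla_bH/T$ is a sum of twelve of the centered couplings $\tilde K$ of Appendix A. Equation (A1) therefore gives $\|\psi_b\|^2\le Cw^2\kappa^2F\cdot\Sigma F$. By Eqs. (5), (7) and (17),

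$$0\le\mathcal E(\phi_F)-TVq^2F\cdot\hat{\mathbb L}F\le CVw\hat q^2\kappa^2\,F\cdot\Sigma F .$$

It remains to evaluate $\mathcal E(\phi_F)=\frac12V\hat q^2\langle\omega_b[F(x)-F(x')]^2\rangle$, for which we use Eq. (A6). Every linear term averages to zero except the coupling on $b$ itself, which gives

$$\mathrm E_\nu\big\{\tilde K_{\eta_x\eta_{x'}}[F(x)-F(x')]^2\big\}=-2F\cdot\Sigma K\Sigma F .$$

The quadratic terms are bounded by Eq. (A1). Consequently, **for every $q\neq0$ and every $z\ge0$**,

$$\boxed{\hat{\mathbb L}(q,z)=\frac{w\hat q^2}{2Tq^2}\big[\Sigma-\Sigma K\Sigma+\mathbb R'\big],\qquad-C\kappa^2\Sigma\le\mathbb R'\le C\kappa^2\Sigma}\tag{18}$$

in the sense of quadratic forms. The explicit part has the form (12), with $D=w\hat q^2/(2q^2)$ and

$$r=v(1-\rho v\bar K),\qquad r_1=0,\qquad r_2=-\rho,\qquad r_3=-\rho v.\tag{19}$$

Since the explicit part does not depend on $z$, the locality in time assumed in Ref. [1] holds here up to relative order $\kappa^2$.

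### C. Crowded kinetics without swaps

Now let $w_{pp}=0$, with $\delta$ and $v$ small. Successive vacancy jumps are correlated even for identical species, so the trial function must include backflow. We use a vacancy–particle pair function, of the kind employed in Ref. [7].

Let $G$ be the lattice Green function, with $-\Delta G=\delta_0-1/V$. Define

$$\varphi(y)=G(y-e_1)-G(y+e_1),\qquad g=\varphi(e_1).$$

With $o(x)$ the indicator of a vacancy, take

$$u=X_F-\frac1{1+g}\sum_{x,y}o(x)F(y)\,\varphi(y-x).\tag{20}$$

For each of the four unit vectors $e$, set $\gamma_e(0)=0$ and

$$\gamma_e(y)=\frac{\varphi(y)-\varphi(y-e)-e^1\delta_{y,e}}{1+g}\qquad(y\ne0).\tag{21}$$

These kernels obey $\sum_e\gamma_e(y)=0$ and $\sum_y\gamma_e(y)=-e^1$. Write $\gamma_e[f]=\sum_y\gamma_e(y)f(x+y)$. When a vacancy at $x$ exchanges with a particle at $x+e$, direct substitution gives

$$\nabla u=\gamma_e[F]+F(x+e)\,\gamma_e[o].\tag{22}$$

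Let $\omega_e$ be the rate of this jump, set to zero if $x+e$ is vacant. Using $\sum_e\gamma_e=0$,

$$\mathcal Gu=\sum_xo(x)\sum_e\Big\{\Big(\omega_e-\frac w2\Big)\gamma_e[F]+\omega_eF(x+e)\,\gamma_e[o]\Big\}.\tag{23}$$

Both terms have the form $\sum_eA_e\gamma_e[f]$. The factor $A_e$ is local and includes $o(x)$, and inversion through $x$ turns it into $A_{-e}$. Define $A_e^\pm=(A_e\pm A_{-e})/2$, and likewise $\gamma_e^\pm$. Then

$$\sum_eA_e\gamma_e[f]=\sum_e\big(A_e^-\gamma_e^-[f]+A_e^+\gamma_e^+[f]\big).$$

The kernel $\gamma_e^-$ is even in $y$. The sum $\gamma_e^-[f]$ is therefore unchanged by *any* partial inversion through $x$, although it has unbounded range. Since $A_e^-$ changes sign, Eq. (17) applies with $p=x$.

For the other part, Eq. (21) gives, for $y\neq0$,

$$\gamma_e^+(y)=\beta_e(y-e_1)-\beta_e(y+e_1),\qquad\beta_e(y)=\frac{2G(y)-G(y-e)-G(y+e)-(e^1)^2\delta_{y,0}}{2(1+g)} .$$

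Thus $\sum_xA_e^+\gamma_e^+[f]=\sum_p(\psi_p-\psi_p')$. Here $\psi_p=A_e^+\sum_{y\ne x}\beta_e(y-p)f(y)$ with the vacancy at $x=p-e_1$, and $\psi'_p$ is the same expression with $x=p+e_1$. Both $\beta_e$ and $A_e^+$ are even, so $\psi_p'(\eta^\Lambda)=\psi_p(\eta)$ and Eq. (17) applies again. All these kernels have bounded Fourier transforms and so meet condition (ii).

To estimate the norms, note that $\bar K$ drops out of the energy change unless the core contains a second vacancy. In the absence of one, $|\omega_e-w/2|\le Cw\delta$. In the second term of Eq. (23), the function $f=o$ itself supplies a factor $v$. Every observable above therefore has $\|\psi\|^2\le Cw^2v(\delta^2+v)\overline{F^2}$. Equations (6), (7) and (17) give

$$0\le\mathcal E(u)-TV\,F\cdot\mathbb LF\le CVwv(\delta^2+v)\,\overline{F^2}.\tag{24}$$

Appendix C evaluates $\mathcal E(u)$ to the same accuracy. It follows that **the Green–Kubo mobility is given by Eq. (12)** with

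$$\boxed{\begin{aligned}
\rho D&=\frac{wv}{2(\pi-1)},&r&=\pi-1,\\
r_1&=-\frac{7\pi^2-44\pi+72}{2(\pi-1)}\simeq-0.667,&r_2&=\frac{(\pi-2)(4-\pi)}{\pi-1}\simeq0.458,\\
r_3&=-(4-\pi)\simeq-0.858,
\end{aligned}}\tag{25}$$

and

$$|F\cdot\mathbb RF|\le C(\delta^2+v+\varepsilon_\ell)\,\overline{F^2}.\tag{26}$$

The number $\varepsilon_\ell$ depends only on $\ell$ and tends to zero as $\ell\to\infty$. The bound thus holds in the thermodynamic limit at nonzero vacancy density.

The first line of Eq. (25) reproduces the classical correlation factor $1/(\pi-1)$ of the square lattice [13]. The other three numbers describe the interaction differences. Comparison with Eq. (19) shows that $r_2$ has opposite signs for the two kinetic rules, so the correction cannot be deduced from thermodynamics alone.

## V. Relaxation times and fractionation

We adopt the time-local description of Ref. [1], taking the Green–Kubo mobility as the hydrodynamic one. The relaxation rates are the stationary values of $(Tq^2/\rho)\,F\cdot\mathbb LF/F\cdot\mathbb S_0F$. For identical species there is one collective rate $q^2Dr/S_0$ and an $(M-1)$-fold degenerate interdiffusion rate $q^2D$.

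If these two rates differ, degenerate perturbation theory with Eqs. (10) and (11) gives interdiffusion rates $q^2D(1+\xi)$ to first order. The shifts $\xi$ are the stationary values of

$$\frac{r_1\overline{hF^2}+(r_2-\sigma_2^0)\,\overline{FJF}}{\overline{F^2}}\qquad\text{subject to }\bar F=0.\tag{27}$$

A painted particle mobility retains only the thermodynamic term $\sigma_2^0$. The terms it omits are of the same order.

In the regimes of Sec. IV, Eqs. (A3) and (A4) give $\rho\mathbb S_0(q\to0)=\Sigma+4\Sigma K\Sigma$ up to relative order $\kappa^2$. With swaps, the rates are then the eigenvalues of $\frac w2q^2(\mathbb I-5\Sigma K)$, so one fifth of their shift is kinetic. In the crowded system without swaps $\sigma_2^0\to4$, and the numerator of Eq. (27) becomes $-0.667\,\overline{hF^2}-3.542\,\overline{FJF}$.

The difference is qualitative when $J=0$. This includes, to first order in the spread of the $d_i$, polydisperse models with $\epsilon_{ij}\propto d_id_j$. Equation (27) then gives $\xi=r_1\lambda$ with

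$$\sum_i\frac{c_i}{h_i-\lambda}=0 .\tag{28}$$

For distinct $h_i$ there is one root between each consecutive pair. All $M-1$ interdiffusion rates therefore separate at first order, whereas a painted particle mobility leaves them degenerate at this order.

Collective motion changes as well. If the same force acts on all particles, Eq. (12) gives species $i$ a drift velocity proportional to $r+r_3h_i$. In the crowded system its ratio to the mean velocity is

$$1-\frac{4-\pi}{\pi-1}\,h_i\simeq1-0.401\,h_i .\tag{29}$$

Strongly bound species lag behind because vacancies avoid them. The fast collective stage of Warren's scenario [14] thus already changes the local composition at first order.

No refitting of $D$ and $r$ can reproduce this effect. Every matrix of the form (4) has a vanishing element between the uniform vector and $h$. In the norm of Eq. (26), its error is therefore at least $(4-\pi)(\overline{h^2})^{1/2}-C(\delta^2+v+\varepsilon_\ell)$.

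## VI. Conclusion

Three additional single-component scalars extend the painted particle mobility to distinguishable species, exactly to first order and for any number of components. For the lattice gas, Eqs. (18) and (25) give the mobility without adjustable parameters. Their error bounds are independent of volume, number of species and composition.

Outside the two regimes of Sec. IV, the remainder in Eq. (12) is controlled only at fixed system size. Without swaps, the uniform bound concerns the Green–Kubo mobility, and we have not proved that the limits $q\to0$ and $z\to0$ commute. The constants are far from optimal and do not certify the accuracy at the couplings simulated in Ref. [1]. Uniform bounds at intermediate densities with strong interactions remain to be found.

## Appendix

### A. Equilibrium estimates

Extend $h$ and $J$ by zero to the vacancy. Let $m_0=-\rho$ and $m_i=v$ for $i\ge1$, and define

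$$\tilde K_{ij}=\bar Km_im_j+h_im_j+m_ih_j+J_{ij}\qquad(0\le i,j\le M).$$

This differs from $K_{ij}$, taken to be zero for vacancies, only by terms that depend on one index. Such terms are absorbed in the fugacities and cancel in energy changes. For every $i$,

$$|\tilde K_{ij}|\le C,\qquad\sum_j\nu_j\tilde K_{ij}=0,\qquad\sum_j\nu_j\tilde K_{ij}^2\le C\kappa^2.\tag{A1}$$

Normalize the fugacities $\lambda_i$ to sum to one. Every single-site conditional probability lies within a factor $C$ of $\lambda_i$, and hence so does $\nu_i$. In particular,

$$\mu(\eta_x=i\,|\,\text{other sites})\le C\nu_i .\tag{A2}$$

*Local marginals.* Let $B$ be a set with a bounded number of sites. Let $U$ be the sum of $\tilde K$ over the bonds inside $B$, and $U_\partial$ the sum over the bonds leaving $B$. Conditioning on the exterior gives

$$\mu(\eta_B)=e^U\prod_{x\in B}\lambda_{\eta_x}\,\big\langle e^{U_\partial}/Z\big\rangle,$$

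where $Z$ is the conditional partition function and the average is over the exterior.

Each exterior site has law $\nu$, so Eq. (A1) gives $\langle e^{U_\partial}\rangle=1+O(\kappa^2)$. It also gives $Z=1+O(\kappa\theta+\kappa^2)$ for every exterior, with $\theta=\max_i|\lambda_i/\nu_i-1|$. Taking $B$ to be one site shows that $\theta\le C(\kappa\theta+\kappa^2)$, so $\theta=O(\kappa^2)$. Therefore

$$\mu(\eta_B)=e^U\prod_{x\in B}\nu_{\eta_x}\,[1+O(\kappa^2)].\tag{A3}$$

*Decay of correlations.* By Eq. (A1), changing one neighbor changes the conditional law of a site by at most $\alpha=C\kappa$ in total variation. Take two conditionings that differ on a set $B$. For $4\alpha<1$, Dobrushin's comparison theorem [15] bounds the total variation distance of the resulting laws on a set $B'$ by $\sum_{x\in B,y\in B'}(4\alpha)^{|x-y|}/(1-4\alpha)$. Here $|x-y|$ is the lattice distance.

Apply this to the four neighbors of a site and use Eq. (A2). For any set $B$ and distinct $y,y'\notin B$,

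$$\begin{aligned}
|\langle f(y)|\eta_B\rangle-\nu(f)|&\le C\nu(|f|)\sum_{x\in B}(C\kappa)^{|x-y|-1},\\
|\mathrm{Cov}(f(y),f'(y')|\eta_B)|&\le C\nu(|f|)\nu(|f'|)(C\kappa)^{|y-y'|-1}.
\end{aligned}\tag{A4}$$

Let $\beta_B[f]=\sum_{y\notin B}\beta(y)f(y)$ for a kernel as in (ii) and nonempty $B$. Summing Eq. (A4) gives

$$\begin{aligned}
|\langle\beta_B[f]\,|\,\eta_B\rangle|&\le C|B|\,\nu(|f|),\\
|\mathrm{Cov}(\beta_B[f],\beta_B[f']\,|\,\eta_B)|&\le C\big[\nu(|ff'|)+\nu(|f|)\nu(|f'|)\big].
\end{aligned}\tag{A5}$$

*Jump weights.* Suppose that the bounded set $B$ contains the bond $b$ and its neighbors, and let $U^b=U(\eta^b)$. Since $e^U\omega_b=w_b/(e^{-U}+e^{-U^b})$, Eq. (A3) implies

$$\mu(\eta_B)\,\omega_b=\frac{w_b}2\prod_{x\in B}\nu_{\eta_x}\Big[1+\tfrac12(U+U^b)+O\big(\kappa^2+U^2+(U^b)^2\big)\Big].\tag{A6}$$

### B. Derivation of Eq. (17)

Inverting a fixed region changes the energy at its boundary. We avoid this by choosing the region at random, with the rule of the geometric cluster algorithm [16,17].

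*The random region.* Partition the lattice into blocks. In case (i) these are the orbits of the inversion through $p$. In case (ii) they are the orbits of the quarter turn about $p$. Each block is adjacent to at most four others.

For adjacent blocks $P,Q$, let $U$ be the sum of $\tilde K$ over the bonds between them. Inverting both blocks preserves $U$, and inverting either one gives the same value $U'$. Link each such pair independently with probability

$$1-\min(1,e^{U'-U})\le2\sum_{y\in P,\,y'\in Q}|\tilde K_{\eta_y\eta_{y'}}|.\tag{B1}$$

Let $\Lambda$ consist of the core and all blocks joined to it by chains of links. It is a connected set of sites. Denote its probability by $\pi_\Lambda(\eta)$.

In the joint weight of sites and links, an unlinked pair contributes $\min(e^U,e^{U'})$. This factor is invariant under inversion of either block, and the factor of a linked pair is invariant under inversion of both. No link leaves $\Lambda$, so $\mu(\eta)\pi_\Lambda(\eta)=\mu(\eta^\Lambda)\pi_\Lambda(\eta^\Lambda)$. It follows that

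$$\langle(\psi-\psi')\chi\rangle=\sum_\Lambda\big\langle\pi_\Lambda\psi\,[\chi(\eta)-\chi(\eta^\Lambda)]\big\rangle.\tag{B2}$$

*Large regions are rare.* Let $n=|\Lambda|$. In case (ii), Eq. (A5) gives

$$\langle\psi^2|\eta_\Lambda\rangle\le Cn^2A^2\Big[\nu(f^2)+\sum_{y\in\Lambda\setminus x}f(y)^2\Big].$$

In case (i) the left side is simply $A^2$.

For $\Lambda$ to occur, some forest of links must join all its blocks to the core. There are at most $C^n$ forests, each with at least $(n-|Y|)/4$ links. Discard the bounded number of links that touch the core or the block containing $y$. From the rest, a greedy choice retains at least one seventh, with no two sharing a block.

By Eq. (A2), the law of $\eta_\Lambda$ is at most $C^n$ times the product law. Under the product law, the bounds (B1) for the retained links are independent of one another and of $A^2f(y)^2$. Each has mean at most $C\kappa$. Hence, for a fixed number $n_0$,

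$$\langle\pi_\Lambda\psi^2\rangle\le C^n\kappa^{\max(0,n-n_0)/28}\,\|\psi\|^2.\tag{B3}$$

*Inversions consist of allowed moves.* In case (i), any permutation of the connected set $\Lambda$ is a product of at most $n^2$ neighbor exchanges.

In case (ii), let $\Lambda^+$ be the union of the $3\times3$ squares centered on the sites of $\Lambda$. This graph is 2-connected, is not a cycle, and has between 9 and $9n$ vertices. On such a graph, closed tours of one vacancy generate every even permutation of the other sites [18], and $O(n^3)$ moves suffice for each [19].

Our inversion is an even permutation, because it is the square of the quarter turn on $\Lambda$. First carry the vacancy at $x$ to its image, which takes zero or two moves. What remains is an even permutation that fixes this vacancy, and it can be realized as just described. Exchanges with other vacancies leave the configuration unchanged and contribute nothing.

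In both cases the sequence of exchanges depends only on $\Lambda$. Each partial product is a bijection of configurations that changes $\mu$ by at most a factor $C^n$, and each nontrivial step has rate at least $w/C$. Telescoping gives

$$\big\langle\mathbf 1_{A\ne0}|\chi(\eta)-\chi(\eta^\Lambda)|^2\big\rangle^{1/2}\le C^n\sum_{|b-p|\le n}\big\langle\omega_b|\nabla_b\chi|^2/w\big\rangle^{1/2}.\tag{B4}$$

*Summation.* There are at most $C^n$ connected sets of size $n$ that contain the core. Apply the Cauchy–Schwarz inequality to Eq. (B2) and insert Eqs. (B3) and (B4). For sufficiently small $\kappa_0$ the sum over $n$ is geometric, and

$$|\langle(\psi_p-\psi_p')\chi\rangle|\le C\|\psi\|\sum_b2^{-|b-p|}\big\langle\omega_b|\nabla_b\chi|^2/w\big\rangle^{1/2}.$$

Summing over $p$ and applying Cauchy–Schwarz to the sum over bonds proves Eq. (17).

### C. Evaluation of the trial function

By translation invariance, $\mathcal E(u)=\frac V2\sum_e\langle o(0)\omega_e(\nabla u)^2\rangle$. With $\tilde F_0=0$, Eq. (22) reads

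$$\nabla u=I_e+\tilde F(e)\gamma_e[o],\qquad I_e=-e^1\bar F+\gamma_e[\tilde F].$$

We quote errors in units of $Vwv\overline{F^2}$ and condition on the core $Y$ around the origin.

Configurations with a second vacancy in $Y$ contribute $O(v)$, by Eqs. (A2) and (A5). In the other configurations, all terms containing $\gamma_e[o]$ contribute $O(v)$. This follows from Eq. (A5), because $\nu(o)=v$ and $o\tilde F=0$.

Expand $I_e^2$ as a sum over single sites $y$ and pairs $y,y'$. Call a term distant if one of its sites is at distance at least 3 both from $Y$ and from the other site, if there is one. Since $\nu(\tilde F)=0$, Eq. (A4) bounds the sum of all distant terms by $O(\kappa^2)$.

The coefficients of the remaining terms are absolutely summable, uniformly in $\ell$, because $\sum_y\gamma_e(y)^2\le C$. To each we apply Eq. (A6) with $B=Y\cup\{y,y'\}$. Up to $O(v)$, the coupling $\tilde K$ equals $J_{ij}$ between two particles and $-h_j$ between a vacancy and a particle. We may thus replace $U$ by

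$$U_*=\sum_{\langle yy'\rangle\not\ni0}J_{\eta_y\eta_{y'}}-\sum_{y\sim0}h_{\eta_y}.$$

Let $\mathrm E_c$ be the average over independent species on all sites except the origin. Under it, bonds not contained in $B$ average to zero, and so do the distant terms. The contributions of $U$ and $U^b$ agree after summing over $e$, since reversing a jump only changes the sign of $I_e$. Therefore

$$\mathcal E(u)=\frac{Vwv}4\Big\{\sum_e\mathrm E_c\big[(1+U_*)I_e^2\big]+O(\delta^2+v)\overline{F^2}\Big\}.$$

Equation (9) evaluates the average:

$$\sum_e\mathrm E_c\big[(1+U_*)I_e^2\big]=2\bar F^2+Q_0\overline{\tilde F^2}-Q_1\overline{h\tilde F^2}+Q_2\overline{FJF}-2Q_3\bar F\,\overline{hF},\tag{C1}$$

where

$$\begin{aligned}
Q_0&=\sum_{e,y}\gamma_e(y)^2,&Q_1&=\sum_e\sum_{y\sim0}\gamma_e(y)^2,\\
Q_2&=\sum_{e,y}\sum_{y'\sim y}\gamma_e(y)\gamma_e(y'),&Q_3&=-\sum_e\sum_{y\sim0}e^1\gamma_e(y).
\end{aligned}$$

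To compute these sums, put $t_e=(1+g)\gamma_e$ and $\partial_ef(y)=f(y)-f(y-e)$. For all $y$, including the origin, $t_e=\partial_e\varphi-e^1(g\delta_0+\delta_e)$. Using $\Delta\varphi=\delta_{-e_1}-\delta_{e_1}$, summation by parts gives, for any lattice function $f$,

$$\sum_{e,y}t_e(y)\,\partial_ef(y)=(1-g)[f(e_1)-f(-e_1)].\tag{C2}$$

This reduces all four sums to finitely many values of $\varphi$. Their convergence as $\ell\to\infty$ defines the error $\varepsilon_\ell$. The known potential kernel of the square lattice [20] gives the limits

$$g=1-\frac2\pi,\qquad\varphi(1,1)=\frac12-g,\qquad\varphi(2,0)=6g-2.$$

The values of $t_e(y)$ next to the origin follow from the table and from $t_{-e}(-y)=-t_e(y)$.

| | $e=e_1$ | $e=-e_1$ | $e=\pm e_2$ |
|---|---|---|---|
| $y=e_1$ | $g-1$ | $2-5g$ | $2g-\frac12$ |
| $y=e_2$ | $\frac12-g$ | $g-\frac12$ | $0$ |

They give

$$Q_1=\frac{4(3-14g+18g^2)}{(1+g)^2},\qquad Q_3=\frac{4(1-2g)}{1+g}.$$

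Equation (C2) with $f=\varphi$ gives $(1+g)^2Q_0=2g(1-g)+2(1-g)=2(1-g^2)$.

For $Q_2$, use Eq. (C2) with $f=(\Delta+4)\varphi$. The sums of $t_{e_1}$ over the neighbors of $0$ and of $e_1$ are $4g-2$ and $3g-1$, respectively. Hence

$$(1+g)^2Q_2=2(1-g)(4g-1)-2[g(4g-2)+3g-1]=8g(1-2g).$$

Comparing Eq. (C1) with Eq. (11) gives $\rho D=wvQ_0/4$ and

$$r=\frac{1+g}{1-g},\quad r_1=-\frac{2(3-14g+18g^2)}{1-g^2},\quad r_2=\frac{4g(1-2g)}{1-g^2},\quad r_3=-\frac{2(1-2g)}{1-g}.$$

Setting $g=1-2/\pi$ and using Eq. (24) proves Eqs. (25) and (26).
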